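\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\def\hh{\mathcal{H}}
\def\hb{\mathcal{B}}
\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}
\def\hd{\mathcal{D}}
\def\hs{\mathcal{S}}
\def\hj{\mathcal{J}}
\def\hT{\mathcal{T}}
\def\hn{\mathbb{N}}
\def\E{\mathbb{E}}
\def\eps{\epsilon}

\begin{document}

\title{Minimum $d$-degree thresholds for Hamilton $(\ell,k-\ell)$-cycles\\ for all $d$ and $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamilton $(\ell,k-\ell)$-cycle in a $k$-uniform hypergraph is a partition of the vertex set into cyclically ordered blocks, of sizes alternately $\ell$ and $k-\ell$, such that any two consecutive blocks form an edge. For all $k\ge3$, all $1\le d,\ell\le k-1$ and $n\in k\hn$, we prove that the minimum $d$-degree threshold for such a cycle is
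$(\max\{1/2,\,1-(1-1/k)^{k-d}\}+o(1))\binom{n-d}{k-d}$.
Unless $(k,d)=(4,2)$, it exceeds the exact threshold for perfect matchings by $O(n^{\rho-d})$, where $\rho=\max\{|k-2\ell|,\lfloor k/2\rfloor\}-1$, and the two thresholds are equal for $d>\rho$ and large $n$. Constructions show that they are not equal in general. Wang and You had settled the case $k\ge7$, $d=\ell\ge k/2$.
\end{abstract}

\section{Introduction}
\subsection{Background}

Dirac's theorem says that a graph on $n\ge 3$ vertices with minimum degree at least $n/2$ is Hamiltonian. Its hypergraph analogues have been studied both for perfect matchings and for tight Hamilton cycles. This paper concerns a spanning structure that lies between the two.

A \emph{$k$-graph} $\hh$ is a family of $k$-subsets of a vertex set $V$, and we write $n=|V|$. The degree of a set is the number of edges containing it, and $\delta_d(\hh)$ is the least degree of a $d$-set. An \emph{$(\ell,k-\ell)$-path} is a sequence of pairwise disjoint sets, called \emph{blocks}, of sizes alternately $\ell$ and $k-\ell$, in which any two consecutive blocks form an edge. Its first and last blocks are its \emph{ends}. A \emph{Hamilton $(\ell,k-\ell)$-cycle} is a cyclic sequence of this kind that has an even number of blocks and covers $V$. It is the union of two perfect matchings. For $\ell=k/2$ it is a Hamilton $(k/2)$-cycle in the usual sense.

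For $d=k-1$, the asymptotic threshold follows from the theorem of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} on tight cycles. Garbe and Mycroft \cite{GM} found the exact threshold for $(k,\ell,d)=(4,2,3)$, and H\`an, Han and Zhao \cite{HHZ} did so for even $k\ge6$ and $d\ge\ell=k/2$. For $d=\ell\ge k/2$, Wang \cite{W} found the asymptotic threshold, and Wang and You \cite{WY} the exact one when $k\ge7$.

All these results have $d\ge\max\{\ell,k-\ell\}$, so that every block has large degree. Less is known for smaller $d$. Theorems on tight cycles give upper bounds, such as the sharp density $5/9$ for $k=3$, $d=1$ \cite{RRRSS}. For $(k,\ell,d)=(4,2,1)$, Sun \cite{Sun} recently placed the threshold density between $37/64$ and $3/5$.

The perfect matching problem, by contrast, is now solved. Fu, Han, Wang, Yan, Zhang and Zhou \cite{Fu} and Nie and Wei \cite{NW} deduced Feige's conjecture from a theorem of Vlassis and Thomas \cite{VT}. This led to Theorem \ref{thm-pm} below.

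\subsection{Main results and related constructions}

Let $n\in k\hn$ and let $V=A\cup B$ be a partition. For $\eta\in\{0,1\}$, let $\hb_\eta(A,B)$ consist of the $k$-sets $e$ with $|e\cap A|\equiv\eta\pmod2$. It is a \emph{parity barrier} if $|A|+\eta n/k$ is odd. The \emph{space barrier} consists of the $k$-sets meeting $A$, where $|A|=n/k-1$. No barrier has a perfect matching. Let $\delta(n,k,d)$ be the largest minimum $d$-degree of a parity barrier, and let
\[
\delta^*(n,k,d)=\max\Big\{\delta(n,k,d),\ \binom{n-d}{k-d}-\binom{n-n/k+1-d}{k-d}\Big\}
\]
be that of any barrier. Then $\delta^*(n,k,d)=(\theta+o(1))\binom{n-d}{k-d}$, where
\[
\theta=\max\{1/2,\,1-p\},\qquad p=(1-1/k)^{k-d}.
\]
Note that $p\ne1/2$ for $k\ge3$, and that $\delta^*(n,k,d)=\delta(n,k,d)$ for $d\ge k/2$ and large $n$.

\begin{thm}[Treglown--Zhao \cite{TZ} for $d\ge k/2$; Han--Lu--Wang--Yuan \cite{HLWY}]\label{thm-pm}
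Let $k\ge3$, $1\le d\le k-1$, and let $n\in k\hn$ be large. Every $n$-vertex $k$-graph $\hh$ with $\delta_d(\hh)>\delta^*(n,k,d)$ has a perfect matching.
\end{thm}

Wang and You \cite{WY} proved that the same condition forces a Hamilton $(\ell,k-\ell)$-cycle when $k\ge7$ and $d=\ell\ge k/2$. We treat all $d$ and $\ell$. Put
\[
\rho=\max\{|k-2\ell|,\lfloor k/2\rfloor\}-1 .
\]

\begin{thm}[Main Result]\label{thm-main}
Given $k\ge3$ and $1\le d,\ell\le k-1$ with $(k,d)\ne(4,2)$, there exist $C$ and $n_0$ such that the following holds. If $\hh$ is a $k$-graph on $n\ge n_0$ vertices, $n\in k\hn$, and
\[
\delta_d(\hh)>\delta^*(n,k,d)+Cn^{\rho-d},
\]
then $\hh$ has a Hamilton $(\ell,k-\ell)$-cycle. In particular, for $d\ge\max\{|k-2\ell|,\lfloor k/2\rfloor\}$ the condition $\delta_d(\hh)>\delta^*(n,k,d)$ suffices, and it is best possible.
\end{thm}

The second assertion contains the theorem of Wang and You. It extends that theorem to every $k\ge3$, apart from $(k,\ell)=(4,2)$, where the statement is false by Proposition \ref{prop-lower}. The asymptotic threshold has no exceptions.

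\begin{thm}\label{thm-asymp}
For all $k\ge3$, $1\le d,\ell\le k-1$ and $\eps>0$, every $k$-graph $\hh$ on sufficiently large $n\in k\hn$ vertices with $\delta_d(\hh)\ge(\theta+\eps)\binom{n-d}{k-d}$ has a Hamilton $(\ell,k-\ell)$-cycle.
\end{thm}

The error term in Theorem \ref{thm-main} comes from the following construction. Call a $k$-graph $\he$ \emph{$\ell$-avoiding} if no two of its edges share exactly $0$, $\ell$ or $k-\ell$ vertices. If $\hb$ is a barrier and $\he$ is $\ell$-avoiding, then $\hb\cup\he$ has no Hamilton $(\ell,k-\ell)$-cycle. Indeed, each of the two perfect matchings of the cycle needs an edge of $\he$, and two such edges share $0$, $\ell$ or $k-\ell$ vertices.

For the most balanced cycles this is essentially the only obstruction. Call $\he$ \emph{admissible} for a barrier $\hb$ with parts $A,B$ if $\he\cap\hb=\emptyset$ and $\he$ is $\ell$-avoiding, except that when $k\equiv2\pmod4$ an edge inside $A$ may be disjoint from an edge inside $B$.

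\begin{thm}\label{thm-bal}
Let $|k-2\ell|\le1$ and $1\le d<\lfloor k/2\rfloor$, and let $n\in k\hn$ be large. An $n$-vertex $k$-graph $\hh$ with $\delta_d(\hh)>\delta^*(n,k,d)$ has no Hamilton $(\ell,k-\ell)$-cycle if and only if $\hh\subset\hb\cup\he$ for some barrier $\hb$ and some $\he$ admissible for $\hb$.
\end{thm}

So in this range the exact threshold is the maximum of $\delta_d(\hb\cup\he)$. For example, we show in Section \ref{sec-forb} that for large $n\in4\hn$ the largest minimum vertex degree of a $4$-graph with no Hamilton $2$-cycle is
\begin{equation}\label{eq-example}
\binom{n-1}{3}-\binom{3n/4}{3}+\begin{cases}3&\text{if }16\mid n,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{prop-lower}
(i) Let $\rho_0=\max\{|k-2\ell|,\min\{\ell,k-\ell\}\}-1$ and $1\le d<\rho_0$. For large $n\in k\hn$, some $k$-graph with minimum $d$-degree $\delta^*(n,k,d)+\Omega(n^{\rho_0-d})$ has no Hamilton $(\ell,k-\ell)$-cycle.

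(ii) For each $\ell\in\{1,2,3\}$ and infinitely many $n\in4\hn$, some $4$-graph $\hh$ with $\delta_2(\hh)>\delta^*(n,4,2)$ has no Hamilton $(\ell,4-\ell)$-cycle.
\end{prop}

We have $\rho_0=\rho$ if $|k-2\ell|\le1$ or $|k-2\ell|\ge\lfloor k/2\rfloor$. For these $\ell$ and $d<\rho$, the error term in Theorem \ref{thm-main} therefore has the right order. We do not determine the exact threshold when $|k-2\ell|\ge2$ and $d\le\rho$, or when $(k,d)=(4,2)$.

\subsection{Proof of the main results}

As in \cite{TZ,HHZ,WY}, we separate an extremal case from a non-extremal one. Call $\hh$ \emph{$\eps$-extremal} if one of the following holds:
\begin{itemize}
\item $\theta=1/2$, and $\hh$ differs in at most $\eps n^k$ edges from some $\hb_\eta(A,B)$ with $\big||A|-|B|\big|\le1$;
\item $\theta>1/2$, and some set of $(1-1/k)n$ vertices spans at most $\eps n^k$ edges.
\end{itemize}

\begin{thm}[Extremal Case]\label{thm-ext}
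Let $k,d,\ell$ be as in Theorem \ref{thm-main}. There exist $\eps>0$ and $C$ such that the following holds for large $n\in k\hn$. Suppose that $\hh$ is $\eps$-extremal, has $\delta_d(\hh)>\delta^*(n,k,d)$, and has no Hamilton $(\ell,k-\ell)$-cycle. Then $\delta_d(\hh)\le\delta^*(n,k,d)+Cn^{\rho-d}$. If moreover $|k-2\ell|\le1$ and $d<\lfloor k/2\rfloor$, then $\hh\subset\hb\cup\he$ for a barrier $\hb$ and an admissible $\he$.
\end{thm}

\begin{thm}[Non-extremal Case]\label{thm-non}
Given $k\ge3$, $1\le d,\ell\le k-1$ and $\eps>0$, there exists $\gamma>0$ such that the following holds for large $n\in k\hn$. If $\hh$ is not $\eps$-extremal and $\delta_d(\hh)\ge(\theta-\gamma)\binom{n-d}{k-d}$, then $\hh$ has a Hamilton $(\ell,k-\ell)$-cycle.
\end{thm}

These give Theorem \ref{thm-main} and the ``only if'' part of Theorem \ref{thm-bal}; the ``if'' part is checked in Section \ref{sec-forb}. An $\eps$-extremal $k$-graph has $\delta_d\le(\theta+O(\eps)+o(1))\binom{n-d}{k-d}$, so Theorem \ref{thm-non} also gives Theorem \ref{thm-asymp}.

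The main difficulty arises when $d<\min\{\ell,k-\ell\}$. The edges then need not all be connected to each other by paths, and the cycle must stay in one component. In the spirit of the Hamilton frameworks of Lang and Sanhueza-Matamala \cite{LS}, we need a fractional perfect matching inside the largest component. Feige's inequality is sharp, so it leaves no room for the edges outside that component. We prove a stronger inequality (Lemma \ref{lem-feige}) that supplies the room.

\subsection{Preliminaries and notation}

From now on $a=\min\{\ell,k-\ell\}$, $b=k-a$ and $m=k-d$. Paths and cycles are $(a,b)$-paths and $(a,b)$-cycles. Let $G$ be the bipartite graph whose sides are the $a$-sets (\emph{$L$-blocks}) and the $b$-sets (\emph{$R$-blocks}), with $L$ adjacent to $R$ when $L\cup R\in\hh$. If $a=b$ we take two copies of the sets. A \emph{splitting} of a $k$-set is a partition of it into an $L$-block and an $R$-block. The notation $\ll$ has its usual meaning. By averaging, $\delta_d(\hh)\ge x\binom{n-d}{k-d}$ implies $\delta_j(\hh)\ge x\binom{n-j}{k-j}$ for $j\le d$.

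We use the following results.

\begin{thm}[Vlassis--Thomas \cite{VT}]\label{thm-VT}
Let $(D_0,\dots,D_r)$ be uniform on the simplex $\{D_j\ge0,\ \sum D_j=1\}$, and put $K(x)=\Pr[\sum_{j=1}^rx_jD_j\le1]$. If $X_1,\dots,X_r$ are independent and nonnegative with means at most $1$, then $\Pr[K(X)\le\alpha]\le\alpha$ for all $\alpha\in[0,1]$.
\end{thm}

\begin{thm}[Finner \cite{Fin}]\label{thm-Fin}
Let $\Omega$ be a probability space and let $\mathcal A\subset\Omega^i$ be symmetric. The probability that all $i$-subtuples of a random element of $\Omega^j$, $j\ge i$, lie in $\mathcal A$ is at most $\Pr[\mathcal A]^{j/i}$.
\end{thm}

\begin{thm}[Kahn \cite{Kahn}]\label{thm-Kahn}
For all $r$ and $\xi>0$ there is $\delta>0$ with the following property. Suppose that an $r$-graph has a fractional matching of weight $t$ in which the edges through any two vertices have total weight at most $\delta$. Then it has a matching of size at least $(1-\xi)t$.
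\end{thm}

\begin{thm}[Local lemma for permutations, see \cite{HS}]\label{thm-LLL}
Take independent uniformly random bijections, and a family of events each of which prescribes some of their values. Call two events related if they involve a common point of a domain or of a range. If, for each event, the events related to it have total probability at most $1/4$, then with positive probability none occurs.
\end{thm}

The next lemma is proved in Section \ref{sec-forb}.

\begin{lem}\label{lem-avoid}
For $k\ge3$, every $\ell$-avoiding $k$-graph on $n$ vertices has $O(n^\rho)$ edges.
\end{lem}

\section{Non-extremal Case}

We use the absorbing method \cite{RRS}. Let $1/n\ll\nu\ll\gamma\ll\eps_1\ll\eps\ll1/k$, and let $\hh$ be as in Theorem \ref{thm-non}.

\begin{lem}[Connecting Lemma]\label{lem-conn}
There are $c,t>0$, independent of $n$ and $\hh$, and a red/blue colouring of the blocks with the following properties.
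\begin{itemize}
\item[(C1)] For any two red blocks there is $1\le s\le t$ such that they are joined in $G$ by at least $cn^s$ walks whose inner blocks are red and have total size $s$.
\item[(C2)] At most $\nu n^k$ edges of $G$ are bichromatic.
\item[(C3)] On each side of $G$, the fraction of blue blocks is at most $1/2-\eps_1$.
\item[(C4)] An $L$-block is red if its red neighbours make up at least an $\eps_1/4$-fraction of all $R$-blocks.
\end{itemize}
\end{lem}

Call an edge of $G$ \emph{red} if both its blocks are red. The degree condition, (C3) and (C4) give:
\begin{equation}\label{eq-red}
\text{for each $u\in V$, at least an $\eps_1/2$-fraction of the pairs $(L,R)$ with $u\in L$ are red edges.}
\end{equation}

\begin{lem}[Absorbing Lemma]\label{lem-abs}
For every $\mu>0$ there is $\mu'>0$ such that, for large $n$, $\hh$ has a path $P_0$ with red ends and at most $\mu n$ vertices with the following property. For every $U\subset V\setminus V(P_0)$ with $|U|\le\mu'n$ and $|U|\in k\hn$, some path on $V(P_0)\cup U$ has the same ends as $P_0$.
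\end{lem}

\begin{lem}[Path-cover Lemma]\label{lem-cover}
Let $s\in\hn$ and $\mu>0$, and let $n$ be large. Every $V'\subset V$ with $|V'|\ge(1-\nu)n$ contains disjoint paths, of $2s$ red blocks each, that cover all but at most $\mu n$ of its vertices.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-non}]
Take $P_0$ from Lemma \ref{lem-abs}, with $\mu\ll c,1/t,\nu$ and $\mu'\le\mu$. Form a reservoir $W$ by keeping each vertex outside $P_0$ with probability $\mu'/4$. By McDiarmid's inequality we may assume that $|W|\le\mu'n/2$ and that (C1) holds, with some $c'>0$ in place of $c$, for walks whose inner blocks lie in $W$.

Apply Lemma \ref{lem-cover} to $V\setminus(V(P_0)\cup W)$ with $1/s\ll c',1/t$, leaving at most $\mu'n/2$ vertices uncovered. There are at most $n/s$ paths, so we can greedily join them and $P_0$ into one cycle through $W$. The number of vertices outside this cycle is a multiple of $k$ and is at most $\mu'n$, and $P_0$ absorbs them.
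\end{proof}

\subsection{Proof of the Connecting Lemma}

Apply Szemer\'edi's regularity lemma to $G$, with density threshold $\nu'\ll\nu$, a much smaller regularity parameter, and each cluster inside one side. Suppose the components of the reduced graph occupy fractions $x_K,y_K$ of the two sides. Then $\sum x_Ky_K\ge1/2-2\gamma$, so some component has $y_K\ge1/2-2\gamma$.

Colour a block red if it lies in a cluster of this component and is adjacent to at least a $\nu'/2$-fraction of some neighbouring cluster. Then colour red the further $L$-blocks required by (C4), and colour all other blocks blue. Before the second step there are $O(\nu')n^k$ bichromatic edges. So that step affects an $O(\nu'/\eps_1)$-fraction of the $L$-blocks, and (C2) follows. Every red block is adjacent to at least a $\nu'/2$-fraction of some cluster of the component. Counting walks along a walk of the reduced graph now gives (C1).

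Let $x$ and $y$ be the blue fractions of the $L$-blocks and of the $R$-blocks. The fraction of pairs $(L,R)$ that are monochromatic is $\frac12+\frac12(1-2x)(1-2y)$, and by (C2) it is at least $\theta-2\gamma$. Since $1-2y\ge-5\gamma$, property (C3) holds if $(1-2x)(1-2y)\ge2\eps_1$. Suppose that this inequality fails. Then $\theta=1/2$, and $G$ coincides with the set of monochromatic pairs up to an $O(\eps_1)$-fraction.

Define $h\colon V^k\to\{\pm1\}$ to be $1$ exactly on the edges of $\hh$. With probability $1-O(\eps_1)$, it equals a sign depending on the first $a$ coordinates times a sign depending on the last $b$. Take random $u,u'\in V$ and $z\in V^{k-1}$. Resampling the last coordinate of $z$ changes $h(u,z)h(u',z)$ with probability $O(\eps_1)$. By symmetry the same holds for every coordinate of $z$, and hence for resampling all of $z$. Fixing $u'$ and the resampled $z$ suitably, we get $\chi\colon V\to\{\pm1\}$ with $h(u,z)\chi(u)=h(u',z)$ with probability $1-O(\eps_1)$.

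Thus the symmetric function $h(v_1,\dots,v_k)\prod_j\chi(v_j)$ changes with probability $O(\eps_1)$ when its first coordinate is resampled. It is therefore constant outside a set of measure $O(\eps_1)$. Since $\E h=O(\eps_1)$, we get $|\E\chi|^k=O(\eps_1)$. So $\hh$ is $\eps$-extremal, a contradiction. \qed

\subsection{Proof of the Absorbing Lemma}

We exchange vertices in the manner of Lo and Markstr\"om \cite{LM}. Implicit constants here may depend on $\nu$, but not on the sets involved.

For multisets $Z,Z'$ of bounded size, write $Z\approx Z'$ if for some bounded $s$ there are $\Omega(n^s)$ sequences $W\in V^s$ with the following property: $Z+W$ and $Z'+W$ are the vertex multisets of two walks in $G$ with the same red ends. We use two rules, each a bounded number of times.
\begin{itemize}
\item If $Z_1\approx Z_1'$ and $Z_2\approx Z_2'$, then $Z_1+Z_2\approx Z_1'+Z_2'$. To see this, join the walks by (C1).
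\item If $Z+Y\approx Z'+Y$ for a positive fraction of all $Y$ of a given size, then $Z\approx Z'$. To see this, make $Y$ part of $W$.
\end{itemize}
In particular, if $Z\approx Y_1\approx\dots\approx Y_j\approx Z'$ for a positive fraction of all $(Y_1,\dots,Y_j)$, then $Z\approx Z'$.

If $L$ and $L'$ have $\Omega(n^b)$ common red neighbours, then the walks $R_1LR_2$ and $R_1L'R_2$ show that $L\approx L'$. By (C1), any two red $L$-blocks are therefore equivalent.

Call a vertex \emph{typical} if it lies in at most $\sqrt\nu n^{k-1}$ bichromatic edges. All but $k\sqrt\nu n$ vertices are typical. Let $x_u$ be the blue fraction of the $L$-blocks containing $u$, and let $y$ be the blue fraction of the $R$-blocks. For typical $u$ the degree condition gives $(1-2x_u)(1-2y)\ge-5\gamma$, so $x_u\le1/2+\eps_1/4$ by (C3). Again by (C3), at least $\eps_1n$ vertices $v$ have $x_v\le1/2-\eps_1/2$. For such $u$ and $v$, both $Y+u$ and $Y+v$ are red for a positive fraction of the $(a-1)$-sets $Y$, so $u\approx v$. Hence any two typical vertices are equivalent.

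Now let $u,v$ be arbitrary. By \eqref{eq-red}, a positive fraction of the pairs $Y,Y'$ of $(a-1)$-sets consist of typical vertices and make $Y+u$ and $Y'+v$ red. Then $Y+u\approx Y'+v$ and $Y'\approx Y$. Adding these and cancelling $Y+Y'$ gives $u\approx v$.

By convexity, a positive fraction of the pairs $(L,R)$ lie in $\Omega(n^k)$ red $4$-cycles $LR_1L_1R$. For these, the walks $L_1R_1$ and $L_1RLR_1$ show that $L+R\approx\emptyset$. Every $k$-set $Z$ is equivalent to each such $L+R$, so $Z\approx\emptyset$.

Discard the sequences with repeated vertices. For every $k$-set $Z$ we obtain a bounded $s$ and $\Omega(n^s)$ \emph{absorbers}: paths on $s$ vertices with red ends that can take in $Z$ without changing their ends. For each $s$, select every $s$-vertex path with red ends with probability $\mu_1n^{1-s}$, where $\mu_1$ is small, and delete those that intersect another. The expected number deleted is $O(\mu_1^2n)$. By the Chernoff and Markov inequalities we get $O(\mu_1n)$ disjoint paths that include $\Omega(\mu_1n)$ absorbers for each $Z$. Join them greedily by (C1) to form $P_0$. \qed

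\subsection{Proof of the Path-cover Lemma}

We need two lemmas. Put $\kappa=e^{-3/4}$, and define $\pi\in(0,1/k)$ by
\[
\kappa(1-\pi)^{k-1}=(1-1/k)^{k-1}.
\]
This is possible because $(1-1/k)^{k-1}\le4/9<\kappa$. A \emph{top event} for a random variable $X$ is an event $T$ of probability $\pi$ such that, for some $t$, we have $X\ge t$ on $T$ and $X\le t$ off $T$. One exists whenever the probability space is atomless.

\begin{lem}\label{lem-feige}
Let $k\ge3$ and $1\le m\le k-1$. Let $X$ take values in $[0,1]$, with $\E X\le1/k$ and top event $T$, and let $(X_j,T_j)$ be independent copies of $(X,T)$.

(i) $\Pr[X_1+\dots+X_m<1\text{ and no $T_j$ occurs}]\ge(1-1/k)^m$.

(ii) For every $\eps'>0$ there is $\gamma'>0$, independent of $X$, such that if $\Pr[X_1+\dots+X_m<1]\le(1-1/k)^m+\gamma'$, then $\Pr[X<1/(2k)]\ge1-1/k-\eps'$.
\end{lem}

Without the events $T_j$, part (i) is the case of Feige's inequality that governs perfect matchings. Part (ii) is akin to the stability theorem of Cao, Liu and Zhang used in \cite{HLWY}.

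\begin{lem}[Link Lemma]\label{lem-link}
Let $d<a$ and $i=a-d$. There is $\eps_0=\eps_0(k)>0$ such that the following holds. Let $\Omega$ be a probability space, and let $w\colon\Omega\to[0,1]$ have mean at most $1/k$. Colour $\Omega^i$ and $\Omega^{m-i}$ red and blue, symmetrically in the coordinates, and suppose that the blue part of $\Omega^i$ has measure $x\le1/2$. Let $\hf\subset\Omega^m$ be symmetric. Suppose that, however a member of $\hf$ is split into an $i$-tuple and an $(m-i)$-tuple, the two have the same colour, and that this colour is blue if the member has total weight less than $1$. Then $N=\Omega^m\setminus\hf$ satisfies
\[
\Pr[N]\ge\min\{p+\eps_0x,\ 1-\theta+\eps_0\}.
\]
\end{lem}

As in Alon et al.\ \cite{AFHRRS}, we apply these in the link of a lightest $d$-set.

\begin{claim}\label{claim-light}
Let $0<\xi\ll\nu$, and let $w\colon V'\to[0,\infty)$ have average at most $1/k-\xi$. Then $V'$ contains at least $\xi^2n^k$ red edges of weight at most $1-\xi^2$.
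\end{claim}

\begin{proof}
Put $z=w-1/k$. Let $-M$ be the $\xi$-quantile of $z$, and raise all smaller values to $-M$. The average of $z$ is still at most $-\xi/2$, so $M\ge\xi/2$. Let $-M'$ be the $\gamma$-quantile of $z$.

Suppose first that $M'\le\sqrt\gamma M$. Then the negative part of $z$ has average at most $2\sqrt\gamma M$, and hence so does the positive part. By Markov's inequality, all but a $4k\sqrt\gamma$-fraction of the $(k-1)$-tuples have $z$-sum at most $M/2$. Applying \eqref{eq-red} to the at least $\xi|V'|$ vertices with $z=-M$ proves the claim.

Now let $M'>\sqrt\gamma M$, and suppose that the claim fails. Define
\[
w'=\min\Big\{1,\ \frac{\max\{z+M',0\}}{(k-\gamma)M'}\Big\}.
\]
This function vanishes on at least $\gamma|V'|$ vertices and has average at most $(1+\sqrt\gamma)/(k-\gamma)$. A $k$-set of $w'$-weight less than $1$ has $z$-sum less than $-\gamma M'\le-\xi^2$. Let $V_1$ consist of $V\setminus V'$ and the $2k\sqrt\gamma n$ heaviest vertices of positive weight (all of these, if there are fewer). Reset $w'=0$ on $V_1$. Now $w'$ has average at most $1/k$ on $V$. Call a tuple \emph{light} if its $w'$-weight is less than $1$.

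Delete from $\hh$ the edges meeting $V_1$. Then delete the edges with a bichromatic splitting and the light edges with a red splitting; there are at most $2\nu n^k$ of these. Since $\nu\ll\gamma$, some $d$-set $S\subset V\setminus V_1$ with $w'(S)=0$ lies in at most $\gamma n^m$ edges of the last two kinds. Let $\hf\subset V^m$ consist of the tuples that form a surviving edge with $S$. Let $N$ be its complement, and let $\hd\subset V^m$ be the set of light tuples. Take $\gamma\ll\gamma_1\ll\eps_1$. We show that, after deleting a few more tuples from $\hf$ if necessary,
\begin{equation}\label{eq-ND}
\Pr[N]\le1-\theta+\gamma_1,\qquad \Pr[\hd\setminus N]\le\gamma_1 .
\end{equation}

At present $\Pr[N]\le1-\theta+O(\sqrt\gamma)$. If $d\ge a$, then every $L$-block is red by (C3) and (C4), so $\hd\subset N$ and \eqref{eq-ND} holds.

If $d<a$, give an $i$-tuple the colour of its union with $S$, and give an $(m-i)$-tuple its colour as an $R$-block. Degenerate tuples are blue. Let $x,y$ be the two blue measures. Then $(1-2x)(1-2y)\ge1-2\Pr[N]$, so (C3) gives $x\le1/2+O(\sqrt\gamma/\eps_1)$. Recolour a symmetric set of $i$-tuples of measure $O(\sqrt\gamma/\eps_1)$ so that $x\le1/2$, and delete the members of $\hf$ containing them. Lemma \ref{lem-link} now gives $x=O(\sqrt\gamma/\eps_1)$. Since $\Pr[\hd\setminus N]\le x$, we again have \eqref{eq-ND}.

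By Lemma \ref{lem-feige}(i) and \eqref{eq-ND}, we have $p\le\Pr[\hd]\le1-\theta+2\gamma_1$. Hence $\theta=1-p>1/2$. By Lemma \ref{lem-feige}(ii), the set $B=\{w'<1/(2k)\}$ has at least $(1-1/k-\eps_1)n$ vertices. All its $k$-subsets are light, so every surviving edge inside $B$ has only blue blocks. If $d\ge a$ there is no such edge.

If $d<a$, then $B^m\subset\hd$ and \eqref{eq-ND} give $|B|\le(1-1/(2k))n$ and $\Pr[N\setminus B^m]=O(\eps_1)$. On the other hand, since $y\le1/2$, at least a $y$-fraction of the completions of any $i$-tuple lie in $N$. So $\Pr[N\setminus B^m]\ge y/(2k)$, and $y=O(\eps_1)$.

In both cases $B$ spans $O(\eps_1)n^k$ edges of $\hh$. So $\hh$ is $\eps$-extremal, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-cover}]
Let $r=ks$ and $\xi\ll\mu,\nu$. Let $\mathcal P$ be the $r$-graph formed by the vertex sets of the paths in $V'$ with $2s$ red blocks. Consider the fractional matchings of $\mathcal P$ with all weights at most $Kn^{1-r}$, where $K$ is a large constant. By linear programming duality, their largest total weight equals
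\[
\min_{z\colon V'\to[0,\infty)}\Big(z(V')+Kn^{1-r}\sum_{P\in\mathcal P}\max\{0,1-z(P)\}\Big).
\]
Suppose that $z(V')\le(1-k\xi)|V'|/r$. Then Claim \ref{claim-light} applies to $w=sz$. The edges it provides form a dense subgraph of $G$, which contains $\Omega(n^r)$ paths with $2s$ blocks. Each of these has $z(P)\le1-\xi^2$, so for large $K$ the bracket exceeds $n$.

The minimum is therefore at least $(1-k\xi)|V'|/r$. The members of $\mathcal P$ through two given vertices have total weight at most $K/n$, and Theorem \ref{thm-Kahn} completes the proof.
\end{proof}

\subsection{Proof of the Link Lemma}

We may assume that $\Omega$ is atomless. Put $r=m/i$. Since $i\le m-k/2$, we have $k\ge4$, $m-2i\ge d$ and
\begin{equation}\label{eq-r}
r\ge\frac{m}{m-k/2}=2+\frac{2d}{k-2d}.
\end{equation}
Let $\hd$ be the set of $m$-tuples of weight less than $1$, and let $\beta=\Pr[\hd\cap\hf]$. The following facts hold for any probability measure on $\Omega$, with $x$ and $\beta$ computed in that measure.
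\begin{itemize}
\item[(F1)] $\beta\le x^r$.
\item[(F2)] Given any $m-i$ coordinates, $N$ has probability at least $\min\{x,1-x\}$.
\item[(F3)] Given any $m-2i$ coordinates, $N$ has probability at least $2x(1-x)$.
\end{itemize}
Fact (F1) follows from Theorem \ref{thm-Fin}, and (F2) is immediate. For (F3), let $Y$ be the given tuple, and assign to each $i$-tuple $L$ the pair of colours of $L$ and of $(L,Y)$. If $(L_1,L_2,Y)\in\hf$, then the pair of $L_2$ is the reverse of the pair of $L_1$. With the obvious notation, this has probability
\[
x_{\rm rr}^2+2x_{\rm rb}x_{\rm br}+x_{\rm bb}^2\le(x_{\rm rr}+x_{\rm rb})^2+(x_{\rm br}+x_{\rm bb})^2=1-2x(1-x).
\]

Let $T$ be a top event for $w$. Let $x',\beta'$ be the values of $x,\beta$ for the measure conditioned on the complement of $T$. Write $(1-\pi)^{-m}=e^h$. Since $\frac2{2k-1}\le\ln\frac k{k-1}\le\frac1{k-1}$, we have
\begin{equation}\label{eq-h}
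\frac m{k-1}\cdot\frac{2k-5}{4(2k-1)}\le h\le\frac14,\qquad x'\le xe^{h/r}<0.57 .
\end{equation}
Put $q=\sum_{j=1}^d\binom mj\big(\frac\pi{1-\pi}\big)^j$. As $\frac\pi{1-\pi}=e^{h/m}-1$, we have $q\ge h$, and $q\ge h+h^2/2$ if $d\ge2$.

Let $N_T$ be the set of members of $N$ with a coordinate in $T$. Apply (F3), in the conditioned measure, to the tuples with at most $d$ coordinates in $T$. This gives
\begin{equation}\label{eq-NT}
e^h\Pr[N_T]\ge2qx'(1-x'),\qquad \Pr[N]\ge(1+q)e^{-h}\cdot2x'(1-x').
\end{equation}
By Lemma \ref{lem-feige}(i), $\Pr[N]\ge p-e^{-h}\beta'+\Pr[N_T]$. Also $\Pr[N_T]\ge\pi x$ by (F2). By (F1) and \eqref{eq-NT}, we therefore get $\Pr[N]\ge p+(1-\lambda)\pi x$ whenever
\begin{equation}\label{eq-suff}
(x')^{r-1}\le\lambda\cdot2q(1-x')\quad\text{for a constant }\lambda<1 .
\end{equation}

\textbf{Case 1.} $x'\le1/3$.

For \eqref{eq-suff} it suffices that $3^{2-r}<4q$. By \eqref{eq-r} we have $r-2\ge\frac2{k-2}+\frac{d-1}m$, so
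\[
3^{r-2}>e^{2/(k-2)}e^{(d-1)/m}\ge\frac{k^2-2k+2}{(k-2)^2}\cdot\frac{k-1}m\ge\frac{2k-1}{2k-5}\cdot\frac{k-1}m\ge\frac1{4h}\ge\frac1{4q}.
\]

\textbf{Case 2.} $x'>1/3$ and $r\ge3$.

Here $x\ge e^{-1/12}/3>1/4$. Let $I\subset\Omega^i$ be a set of measure $x$ consisting of lightest tuples. Fix three disjoint groups of $i$ coordinates, and let $I_j$ be the event that the $j$th group lies in $I$. Given the coordinates outside the first group, the events $\hd$ and $I_1$ are nested. So (F2) gives $\Pr[N]\ge\Pr[\hd\cup I_1]-\beta$. By symmetry,
\[
3\Pr[I_1\setminus\hd]\ge\Pr[I_1\cup I_2\cup I_3]-\Pr[\hd]=1-(1-x)^3-\Pr[\hd].
\]
Hence $3\Pr[N]\ge2\Pr[\hd]+3x-3x^2-2x^3$. The polynomial is concave and is at least $1/2$ at $x=1/4$ and at $x=1/2$. Thus $\Pr[N]\ge\frac23p+\frac16$, which exceeds $\min\{p,1/2\}=1-\theta$.

\textbf{Case 3.} $x'>1/3$ and $r<3$.

By \eqref{eq-r} we have $4m\ge3k+1$, so $1-\theta=p<e^{-m/k}<\kappa<0.4724$. Also $2x'(1-x')\ge4/9$.

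If $d=1$, then \eqref{eq-NT} gives $\Pr[N]\ge\frac54e^{-1/4}\cdot\frac49>0.43$, while $p\le27/64$.

Let $d\ge2$. Then $(1+q)e^{-h}>0.9978$, so $\Pr[N]>0.4434$, and we may assume that $p>0.443$. This gives $m<0.8142k$, so $r>2.59$ by \eqref{eq-r}. Moreover $k>4d\ge8$, so
\[
h\ge\frac{(3k+1)(2k-5)}{16(k-1)(2k-1)}\ge\frac16\qquad\text{and}\qquad q>0.18 .
\]
If $x'\le0.385$, then $(x')^{r-1}<0.22$ and $2q(1-x')>0.221$, so \eqref{eq-suff} holds. Otherwise \eqref{eq-NT} gives $\Pr[N]>0.9978\cdot2\cdot0.385\cdot0.615>0.4725$. \qed

\subsection{Proof of Lemma \ref{lem-feige}}

The deduction from Theorem \ref{thm-VT} follows \cite{Fu,NW}. In place of the geometric inequality used there, we need the next lemma. We prove it by comparison with a gamma distribution, using Stein's method. Below, $E,E_0,E_1,\dots$ are independent exponential variables of mean $1$, and $\zeta=3/4$.

\begin{lem}\label{lem-exp}
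Let $y_1,\dots,y_r\le1$ be reals with sum $0$, and let $W=E_0+\sum_jy_jE_j$. Then $\Pr[W>\zeta]\ge\kappa$.
\end{lem}

\begin{proof}
If all $y_j$ vanish we have equality. Otherwise $W$ has a positive log-concave density $\varphi$. Because of the summand $E_0$, the function $e^w\varphi(w)$ is nondecreasing. Put $y_0=1$ and
\[
e_j(w)=\E[E_j\mid W=w]=\frac{\E\,\varphi(w-y_jE)}{\varphi(w)},\qquad\tau(w)=\sum_{j\ge0}y_j^2e_j(w)\ge0 .
\]
Integration by parts in each $E_j$ gives, for bounded Lipschitz $\phi$,
\begin{equation}\label{eq-stein}
\E[\tau(W)\phi'(W)+(1-W)\phi(W)]=0 .
\end{equation}
Since $\sum_{j\ge0}y_je_j(w)=w$, we have $\tau(w)-w=\sum_{j\ge1}y_j(y_j-1)e_j(w)$. By log-concavity, each term of this sum is nonincreasing in $w$. The monotonicity of $e^w\varphi(w)$ gives $e_j\le1/(1-y_j)$ for $0\le y_j<1$, and $e_j\ge1/(1-y_j)$ for $y_j<0$. So the $j$th term is at least $-y_j$, and $s:=\tau(\zeta)-\zeta\ge0$.

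Let $Y+s$ have the gamma distribution with shape $s+1$ and scale $1$, and put $\kappa'=\Pr[Y>\zeta]$. Define
\[
\phi(w)=\begin{cases}\kappa'/(1-w)&\text{if }w\le-s,\\ \kappa'/\E[1-Y\mid Y<w]&\text{if }-s<w\le\zeta,\\ (1-\kappa')/\E[Y-1\mid Y>w]&\text{if }w>\zeta.\end{cases}
\]
This function is bounded and Lipschitz. It increases up to $\zeta$ and decreases afterwards. For $w>-s$, both $\E[1-Y;\,Y<w]$ and $\E[Y-1;\,Y>w]$ equal $w+s$ times the density of $Y$ at $w$. Differentiating, we get $(w+s)\phi'+(1-w)\phi=\kappa'-1_{w>\zeta}$ for $w>-s$. Since $(\tau(w)-w-s)\phi'(w)\ge0$, it follows that
\[
\tau\phi'+(1-w)\phi\ge\kappa'-1_{w>\zeta}.
\]
This also holds for $w<-s$, where $\tau\phi'\ge0$. So \eqref{eq-stein} gives $\Pr[W>\zeta]\ge\kappa'$.

It remains to show that $\kappa'\ge\kappa$. Let $Z=E/\zeta$, $\psi(t)=t-1-\ln t$ and $g=1_{Z>1}-\kappa$, so that $\E g=0$. After rescaling the gamma density by $s+\zeta$, the claim reads $\E[ge^{-s\psi(Z)}]\ge0$. With $\Psi(\lambda)=\E[g;\,\psi(Z)\le\lambda]$, this expectation equals $s\int_0^\infty e^{-s\lambda}\Psi(\lambda)\,d\lambda$. It therefore suffices to show that $\Psi$ changes sign once, from positive to negative, and that $\int_0^\infty\Psi\ge0$.

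Let $\{\psi\le\lambda\}=[t_1,t_2]$ and $v=t_2-t_1$. Then $t_1=v/(e^v-1)$, $t_2=e^vt_1$ and
\[
\Psi(\lambda)=\kappa(1-e^{-\zeta t_1})-(1-\kappa)e^{-\zeta t_2}.
\]
Using $dt_j/d\lambda=t_j/(t_j-1)$, we find that $\Psi'$ has the sign of
\[
(e^{3/4}-1)e^{v/4}(e^v-1-v)-(ve^v-e^v+1).
\]
This exponential polynomial has six terms, so by Rolle's theorem it has at most five real zeros, counted with multiplicity. It has a double zero at $0$. It is positive for small $v>0$, as $e^{3/4}>2$, and for large $v$. So it changes sign at most twice on $(0,\infty)$. Since $\Psi(0)=\Psi(\infty)=0$, the function $\Psi$ has the required sign pattern.

Finally, with Euler's constant $\gamma_0$,
\[
\int_0^\infty\Psi=\E[g(\ln Z-Z)]=\int_\zeta^\infty\frac{e^{-t}}t\,dt+\kappa(\gamma_0+\ln\zeta-1).
\]
The integral on the right is at least $-\gamma_0-\ln\zeta+\zeta-\zeta^2/4+\zeta^3/18-\zeta^4/96>0.339$, and the last term exceeds $-0.336$.
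\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-feige}]
(i) By Theorem \ref{thm-Fin} we may assume that $m=k-1$. Condition on no $T_j$ occurring. The variables then lie in $[0,t]$, where we may take $t\le1$, and have mean at most $\mu=(1/k-\pi t)/(1-\pi)>0$. We must show that their sum is less than $1$ with probability at least $\kappa$. By Theorem \ref{thm-VT}, it suffices to prove that
\[
\Pr\Big[\sum_{j=1}^mx_jD_j>\mu\Big]\ge\kappa\qquad\text{whenever }x\in[0,t]^m\text{ and }\sum_jx_j\ge1 .
\]
Put $x_0=0$, $t'=\max_jx_j$, $u_j=t'-x_j$ and $\bar u=\frac1m\sum_{j=0}^mu_j$. Then $m\bar u\le kt'-1$, so
\[
t'-\mu\ge\frac{t'-1/k}{1-\pi}\ge\kappa^{1/m}\bar u .
\]
One of the $u_j$ is zero. List the other $m$, divided by $\bar u$, as $v_1,\dots,v_m$, and let $Y=\sum v_jE_j/\sum E_j$. The sum of the corresponding $m$ coordinates $D_j$ is independent of their ratios and has distribution function $z^m$. So our probability is at least $\E\min\{1,\kappa Y^{-m}\}$.

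Let $W'=\sum(1-v_j)E_j=(1-Y)\sum E_j$. As $\sum E_j$ is independent of $Y$, we have $\E[e^{W'}\mid Y]=Y^{-m}$. By Jensen's inequality and Lemma \ref{lem-exp},
\[
\E\min\{1,\kappa Y^{-m}\}\ge\E\min\{1,\kappa e^{W'}\}=\Pr[E_0+W'>\zeta]\ge\kappa .
\]

(ii) Write $S_m=X_1+\dots+X_m$ and $p_m=(1-1/k)^m$. By weak compactness, it suffices to show that $\Pr[S_m<1]=p_m$ forces $\Pr[X=0]=1-1/k$. For $m=1$ this is the equality case of Markov's inequality. Let $m\ge2$, and let $z$ be the essential infimum of $X$.

If $z>0$, then $\min\{1,(X-z)/(1-mz)\}$ has mean less than $1/k$ and gives the same probability. Replacing it by $1$ with a small probability then contradicts (i). So $z=0$. By (i), the events $\{S_m<1\}$ and $T_1$ are almost surely disjoint. Hence $X=1$ on $T$.

Let $\sigma$ be the law of $X$, and let $\sigma_0$ be this law conditioned on $[0,\xi]$, where $\xi>0$. Let $\sigma_1$ be the point mass at $1$. For small $\lambda>0$, the measure $(1+\lambda)\sigma-\lambda((1-1/k)\sigma_0+\sigma_1/k)$ is a probability measure of mean at most $1/k$. Apply (i) to it and differentiate at $\lambda=0$. This gives $\Pr[\xi+S_{m-1}<1]\le p_{m-1}$. Letting $\xi\to0$, we get equality for $m-1$, and we finish by induction.
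\end{proof}

\section{Extremal Case -- Proof of Theorem \ref{thm-ext}}

Let $1/n\ll\eps\ll\eps_1\ll\xi\ll\alpha\ll1/k$, and let $\hh$ be as in Theorem \ref{thm-ext}. In this section $c$ denotes positive constants depending only on $k$. Given a partition $V=A\cup B$, we make the following definitions.
\begin{itemize}
\item In the \emph{parity case} $\theta=1/2$, let $\hb=\hT=\hb_\eta(A,B)$, and call its members \emph{proper}.
\item In the \emph{space case} $\theta>1/2$, let $\hb$ consist of the $k$-sets meeting $A$, and let $\hT$ consist of those with one or two vertices in $A$. Call a $k$-set \emph{proper} if it has exactly one vertex in $A$, and put $\eta=1$. Here $d\le k-2$.
\end{itemize}
The edges of $\hh\setminus\hb$ are \emph{extra}. The \emph{type} of a set $Z$ is $|Z\cap A|$. The set $Z$ is \emph{good} if it lies in at most $\alpha n^{k-|Z|}$ members of $\hT\setminus\hh$, and \emph{bad} otherwise. A vertex set is \emph{small} if it has at most $\sqrt{\eps_1}n$ elements.

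\begin{lem}\label{lem-part}
The partition, and $\eta$, can be chosen so that the following hold.
\begin{itemize}
\item[(i)] $|A|$ is within $\eps_1n$ of $n/2$ in the parity case, and of $n/k$ in the space case.
\item[(ii)] For each $j<k$, at most $\eps_1n^j$ of the $j$-sets are bad.
\item[(iii)] In the parity case, each vertex lies in at least $0.19\binom n{k-1}$ proper edges. In the space case, each vertex lies in at least $\xi n^{k-1}/2$ proper edges and in at most $2\xi n^{k-1}$ extra edges.
\end{itemize}
\end{lem}

\begin{proof}
In the parity case, start from the given partition and move each vertex with fewer than $\frac15\binom n{k-1}$ proper edges to the other side. Only $O(\eps)n$ vertices move. Almost all the extra edges at a moved vertex become proper, and all three properties follow.

In the space case, let $B_0$ be the given sparse set and let $A_0=V\setminus B_0$. Let $S$ be a $d$-set with at most one vertex outside $B_0$. By the degree condition, the number of non-edges $S\cup Y$ with $Y\cap A_0\ne\emptyset$ is at most $O(n^{m-1})$ plus the number of edges $S\cup Y$ with $Y\subset B_0$. Summing over $S\subset B_0$ shows that only $O(\eps)n^k$ non-edges have one or two vertices in $A_0$.

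Let $A$ be the set of vertices that lie in at least $\xi n^{k-1}$ edges whose other vertices are all in $B_0$. Then $|A\triangle A_0|=O(\eps/\xi)n$. This gives (i), (ii), the bound on extra edges, and (iii) for $v\in A$. For $v\in B$, sum the same inequality over the sets $S\ni v$ with $S-v\subset B_0$. It shows that all but $O(\xi)n^{k-1}$ of the proper sets through $v$ are edges.
\end{proof}

The \emph{class} of an $L$-block is its type modulo $2$, and the class of an $R$-block is its type plus $\eta$ modulo $2$. In the space case we assign a class only to blocks of type at most $1$. Then $L\cup R$ is proper exactly when $L$ and $R$ have the same class. A block $Z$ is \emph{normal} if it lies in at least $\xi n^{k-|Z|}$ proper edges. Good blocks with a class are normal.

The following constructions can all be made so that the new vertices avoid a given small set.
\begin{itemize}
\item[(a)] A normal block has a good neighbour in its own class.
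\item[(b)] Two disjoint good blocks of the same class can be joined by proper edges through one or two good blocks. The types of these blocks may be prescribed within the class.
\item[(c)] Suppose that $v$ lies in $\xi n^{k-1}/2$ proper edges that have a splitting in a given class. Then two of these edges form a path $Z_1ZZ_2$ with $v\in Z$ and with good ends in that class.
\end{itemize}
Facts (a) and (b) follow from Lemma \ref{lem-part}(ii). For (c), discard the splittings that meet the small set or whose block avoiding $v$ is bad, and average over $Z$.

A \emph{switch} is a path with the following properties. Its ends are good and have the same class. Exactly two of its edges are extra, and the others are proper. The number of its blocks in the other class is odd.

A \emph{bridge} is an extra edge with a splitting into two normal blocks. Its \emph{label} is the class of the $L$-block. Two disjoint bridges $L_1R_1$ and $L_2R_2$ with the same label give a switch
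\[
R\,L_1R_1\,L'R'L''\,R_2L_2\,R''
\]
by (a) and (b). Exchanging the roles of the two sides gives a switch with ends in the other class.

\begin{lem}\label{lem-switch}
Let $U$ be a set of at most $100k\eps_1n$ vertices, empty in the parity case, and let $u$ be the number of extra edges meeting $U$. Suppose that $\delta_d(\hh)\ge\delta_d(\hb)+\Lambda$ with $\Lambda\ge0$, and that no switch with at most nine blocks avoids $U$. Then $\Lambda n^d\le C_0(n^\rho+u)$, where $C_0=C_0(k)$. If moreover $U=\emptyset$, $b-a\le1$ and $d<a$, then $\hh\setminus\hb$ is admissible.
\end{lem}

\begin{lem}\label{lem-close}
Let $P$ be a path in $\hh$ with good ends, such that $V(P)$ is small and contains every bad vertex. If $P$ can be closed into a Hamilton cycle using members of $\hT$, then it can be closed using edges of $\hh$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-ext}]
Suppose that we are given $O(\eps_1n)$ disjoint switches, each with at most nine blocks and with ends in the same class $\sigma$. If the hypothesis of (c) holds for every vertex in class $\sigma$, we can cover the remaining bad vertices by (c) and join everything by (b). The result is a path $P$ with $O(\eps_1n)$ vertices that runs from a good $L$-block to a good $R$-block, both of class $\sigma$. We then aim to apply Lemma \ref{lem-close}. In the parity case with $k\le 4$, we have $d=k-1$, because $(k,d)\ne(4,2)$.

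\textbf{Case 1.} The space case.

Every proper edge has splittings in both classes, so (c) applies. Let $j=n/k-|A|$ and $j^+=\max\{j,0\}$. Suppose that there are $j^+$ disjoint switches with ends in the same class $\sigma$, and build $P$ from them. If $P$ has $2t$ blocks, then it has $t-j^+$ vertices in $A$. So $n/k-t$ pairs of blocks remain to be formed, and $(n/k-t)+(j^+-j)$ vertices of $A$ remain. Give all the new blocks class $\sigma$, and then put one vertex of $A$ into $j^+-j$ of those that have none. This closes $P$ in $\hT$, so $\hh$ has a Hamilton cycle, a contradiction. In particular $j\ge1$.

If $j\ge2$, then $\delta^*(n,k,d)-\delta_d(\hb)\ge cjn^{m-1}$. A set $U$ formed by at most $2j$ switches has at most $18kj$ vertices, so it meets at most $36kj\xi n^{k-1}$ extra edges. Since $\rho\le k-2$, Lemma \ref{lem-switch} gives a further switch avoiding $U$. So we find $2j$ disjoint switches, and $j$ of them have ends in the same class, a contradiction.

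Hence $j=1$, $\hb$ is the space barrier, and there is no switch with at most nine blocks. Lemma \ref{lem-switch} with $U=\emptyset$ gives both conclusions of the theorem.

\textbf{Case 2.} The parity case, with $k\ge5$ or $(k,\eta)=(4,1)$.

A proper edge that meets both $A$ and $B$ has splittings in both classes. As $0.19>1/8$, fact (c) applies in both classes. Let $f\in\{0,1\}$ be the parity of $|A|+\eta n/k$. Suppose that $f=0$, or that $f=1$ and there is a switch. Build $P$ with $f$ switches.

The number of class $1$ blocks of $P$ has parity $f$. So if $kt$ vertices remain, then the number of them in $A$ has the parity of $\eta t$. Now $t$ pairs of blocks of class $\sigma$ can hold any number of vertices of $A$ with this parity between $2t$ and $(k-2)t$. If $(k,\eta)=(4,1)$, they can hold any such number between $t$ and $3t$. The actual number is close to $kt/2$, so $P$ closes in $\hT$, a contradiction.

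Hence $\hb$ is a parity barrier and there is no switch with at most nine blocks. Lemma \ref{lem-switch} again gives both conclusions.

\textbf{Case 3.} The parity case, with $k=3$.

By symmetry let $\eta=1$. We take $\sigma=1$. Every proper edge has a splitting in this class, and $t$ pairs of blocks of this class can hold from $t$ to $3t$ vertices of $A$. As in Case 2, it suffices to find a switch with ends in class $1$ when $f=1$.

In that case there is a type $\tau$ such that every pair of type $\tau$ lies in an extra edge. If the pair is good, this edge is a bridge, since single vertices are normal. Two disjoint bridges of this kind give the switch. Otherwise all of them meet a fixed one, so some vertex $v$ forms extra edges with $cn^2$ good pairs of type $\tau$. If $\tau$ is even, two disjoint such pairs $S_1,S_2$ give the switch $S_1\{v\}S_2$. If $\tau=1$, some $y\in B$ forms such pairs with two good vertices $x_1,x_2\in A$, and $\{x_1\}\{v,y\}\{x_2\}$ is the switch. Either way $\hh$ has a Hamilton cycle, a contradiction.

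\textbf{Case 4.} The parity case, with $(k,\eta)=(4,0)$.

Recall from \cite{TZ} that $\delta(n,4,3)$ equals $n/2-3$ if $8\mid n$, and $n/2-2$ otherwise. Garbe and Mycroft \cite{GM} proved that any larger codegree forces a Hamilton $2$-cycle. So let $a=1$, and assume that $|A|\ge|B|$. We take $\sigma=1$. A pair of blocks of class $1$ has two or four vertices in $A$. So $P$ closes in $\hT$ if the number of remaining vertices in $A$ is even and is at least the number remaining in $B$.

If $f=0$, build $P$ from edges of type $2$ only. This is possible because $0.19>1/8$, and it achieves the goal.

If $f=1$, then $|B|\le n/2-1$. So each triple in $B$ has degree at most $n/2-4$ in $\hb$, and lies in at least two extra edges. We can therefore find two disjoint bridges, each consisting of a good triple in $B$ and a vertex of $A$. Join the two triples by a path of good blocks inside $B$ with about $\sqrt{\eps_1}n/2$ vertices, and complete this to a switch with ends in class $1$. Building $P$ from this switch leaves an even number of vertices of $A$, and fewer vertices of $B$. In both subcases $\hh$ has a Hamilton cycle, a contradiction.
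\end{proof}

\subsection{Proof of Lemma \ref{lem-switch}}

The use of forbidden intersections to overcome a barrier is due to H\`an, Han and Zhao \cite{HHZ}. Here we must also deal with blocks of very low degree.

Delete the extra edges that meet $U$. In the space case we consider only blocks inside $B$. No block $Z$ lies in $\xi n^{k-|Z|}$ extra edges, since two good neighbours would then form a switch $Z_1ZZ_2$. In particular, if $d=k-1$ then every block is normal.

Bridges with the same label pairwise intersect. So some set $K$ of at most $2k$ vertices meets every bridge. Fix a type of $d$-sets that attains $\delta_d(\hb)$; in the space case this is type $0$. Let $\hs$ be the family of $d$-sets of this type that are disjoint from $K$. Then $|\hs|\ge cn^d$.

For a $k$-set $e$, let $\omega(e)\le2^k$ be the number of members of $\hs$ inside $e$. Summing degrees over $\hs$ gives
\[
\sum_{e\in\hh\setminus\hb}\omega(e)+2^ku\ \ge\ \Lambda|\hs|+\sum_{e\in\hb\setminus\hh}\omega(e).
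\]
Call a block \emph{costly} if it is not normal and lies in a proper $k$-set with $\omega\ge1$. A costly block $Z$ lies in at least $cn^{k-|Z|}$ such $k$-sets, because the vertices outside $Z$ can be replaced by any others from the same parts outside $K$. Fewer than $\xi n^{k-|Z|}$ of these sets are edges, and $Z$ lies in fewer than $\xi n^{k-|Z|}$ extra edges. Let $\he$ be the set of extra edges that have $\omega\ge1$ and contain no costly block. Since $\xi\ll c$, we obtain
\begin{equation}\label{eq-count}
2^k(|\he|+u)\ \ge\ \Lambda|\hs|+c\sum_{Z\text{ costly}}n^{k-|Z|}.
\end{equation}

Let $e\in\he$ contain $S\in\hs$, and let $v\in e\setminus S$. Replacing $v$ by a vertex from the other part gives a proper $k$-set containing $S$. So every block inside $e-v$ is normal. If $d\le k-2$, split $e$ so that both blocks meet $e\setminus S$; this shows that $e$ is a bridge. The same is true if $d=k-1$, as all blocks are then normal. Hence every $e\in\he$ contains some $v\in K$, and all blocks inside $e-v$ are normal.

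Suppose that $e_1,e_2\in\he$ contain the same $v\in K$, and that $Q=e_1\cap e_2$ has size $a$ or $b$. Then $e_1\setminus Q$ and $e_2\setminus Q$ are normal. By (a), the path $(e_1\setminus Q)\,Q\,(e_2\setminus Q)$ extends to a switch, which is impossible. So $\he$ is a union of at most $2k$ $\ell$-avoiding families. Lemma \ref{lem-avoid} gives $|\he|=O(n^\rho)$, and the first assertion follows from \eqref{eq-count}.

Now let $U=\emptyset$, $b-a\le1$ and $d<a$. Then $\rho=a-1$, so \eqref{eq-count} shows that no block is costly. But every block extends to a proper $k$-set containing a member of $\hs$, because at least $a>d$ vertices are added. So all blocks are normal.

As above, no two extra edges share exactly $a$ or $b$ vertices. Every splitting of an extra edge is a bridge, and an edge meeting both $A$ and $B$ has both labels. So two extra edges can be disjoint only if one lies in $A$, the other lies in $B$, and $a$ is odd. Two such edges can both be extra only if $k$ is even, and then $k=2a\equiv2\pmod4$. Thus $\hh\setminus\hb$ is admissible. \qed

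\subsection{Proof of Lemma \ref{lem-close}}

We use the local lemma as in Lu and Sz\'ekely \cite{LuS}. Fix a closing path in $\hT$. Permute the vertices of $A\setminus V(P)$ and those of $B\setminus V(P)$ independently and uniformly at random. Both sets have at least $n/(2k)$ elements, and the permuted path still lies in $\hT$.

The events to be avoided say that a given edge of the closing path is mapped, in a given way, onto a given member of $\hT\setminus\hh$. The ends of $P$ and all the permuted vertices are good. So the events for one edge of the closing path have total probability $O(\alpha)$. Each position lies in two edges, so the events involving a given position have total probability $O(\alpha)$.

The events involving a given image vertex have total probability at most $O(\alpha)+n\cdot\alpha n^{k-1}\cdot O(n^{-k})=O(\alpha)$. Here the first term accounts for the two edges at the ends of $P$. Each event involves at most $k$ positions and $k$ vertices, so Theorem \ref{thm-LLL} applies. \qed

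\section{Forbidden Intersections and Lower Bounds}\label{sec-forb}

\subsection{Proof of Lemma \ref{lem-avoid}}

We follow the method of Frankl and F\"uredi \cite{FF}. It uses this fact of Frankl and Katona \cite{FK}: if $F_1,\dots,F_r$ are subsets of a $u$-set, not necessarily distinct, and $r>u$, then $|\bigcap_{j\in I}F_j|=|I|-1$ for some $I\neq\emptyset$.

We recall the proof. If there is no such $I$, then every $F_j$ is nonempty. For $x\in F_j$, induction on $u$ applied to the sets $(F_{j'}\cap F_j)-x$, where $j'\ne j$ and $x\in F_{j'}$, shows that $x$ lies in at most $|F_j|$ of the sets. Hence $r=\sum_j\sum_{x\in F_j}1/|F_j|\le u$.

Given sets $D_1,\dots,D_r$ whose union has size $u$, call a number \emph{attained} if it equals $|I|+|\bigcup_{j\in I}D_j|$ for some $I\ne\emptyset$.

\begin{claim}\label{claim-att}
If $r>u$, then every integer in $(u,u+r]$ is attained.
\end{claim}

\begin{proof}
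This is clear for $u=0$. The number $u+1$ is attained by the Frankl--Katona fact, applied to the complements of the $D_j$ in their union. For the others, assume that $D_r\neq\emptyset$ and apply induction to the sets $D_j\setminus D_r$, $j<r$. Adding $r$ to the index sets attains every integer in $(u+1,u+r]$.
\end{proof}

Let $\he$ be $\ell$-avoiding. By F\"uredi's theorem \cite{Fur}, there are a $k$-partite $\he^*\subset\he$ with $|\he^*|\ge c_k|\he|$ and an intersection-closed family $\hj$ of proper subsets of $[k]$ with the following property. For each $e\in\he^*$, its intersections with the other edges of $\he^*$, viewed as sets of parts, are exactly the members of $\hj$. No member of $\hj$ has size $0$, $a$ or $b$.

Let $Y\subset[k]$ be a minimal set contained in no member of $\hj$, and let $r=|Y|$. An edge of $\he^*$ is determined by its vertices in the parts $Y$, so $|\he^*|\le n^r$. We show that $r\le\rho$. We may assume that $r\ge\lfloor k/2\rfloor$.

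For $y\in Y$, choose $J_y\in\hj$ with $J_y\cap Y=Y-y$, and put $D_y=[k]\setminus(Y\cup J_y)$. Let $u=|\bigcup D_y|$. Each attained number is $k$ minus the size of a member of $\hj$, so none of $a,b,k$ is attained. Hence $r+u\le k-1$, which gives $u\le r$ and $u<b$.

If $r>u$, then Claim \ref{claim-att} gives $u+r<b$ and, since $a\le r$, also $a\le u$. So $r\le b-a-1\le\rho$.

If $r=u$, then $k=2u+1$. If every $|D_y|\le1$, then the $D_y$ are distinct singletons and all even numbers up to $2u$ are attained. This is impossible, since $a$ or $b$ is even. So some $|D_y|\ge2$. Removing this set as in the proof of Claim \ref{claim-att} attains every integer in $(u+1,2u]$. Thus $b=u+1$ and $a=u$. But Claim \ref{claim-att}, applied after adding one empty set to the list, shows that $u$ or $u+1$ is attained, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop-lower}}

(i) Let $\hb$ be a barrier attaining $\delta^*(n,k,d)$; both its parts have linear size. Call a $d$-set \emph{relevant} if $\hb$ is a parity barrier or the set lies in $B$. The other $d$-sets have complete links. It suffices to find an $\ell$-avoiding $\he$, disjoint from $\hb$, in which every relevant set has degree $\Omega(n^{\rho_0-d})$.

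If $\rho_0=a-1$, take all $k$-sets outside $\hb$ that contain a fixed $(b+1)$-subset of $B$.

If $\rho_0=b-a-1$, fix $K\subset B$ of size $a+1$ and a small constant $\lambda>0$. For each relevant $d$-set $S$ disjoint from $K$, create $\lceil\lambda n^{\rho_0-d}\rceil$ slots. The options for such a slot are the $k$-sets outside $\hb$ that contain $K\cup S$, and there are $\Omega(n^{b-1-d})$ of them. Two options for different slots \emph{conflict} if they share at least $\rho_0$ vertices outside $K$.

An option conflicts with $O(n^{b-1-\rho_0})\cdot O(\lambda n^{\rho_0-d})=O(\lambda n^{b-1-d})$ others. Haxell's theorem \cite{Hax} says that a graph of maximum degree $\Delta$, partitioned into parts of size at least $2\Delta$, has an independent transversal. So we can choose one option per slot with no conflicts. Any two chosen sets share more than $a$ and fewer than $b$ vertices, as required.

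(ii) Let $n=4u^2+4$ with $u\ge2$ even. Write $|A|=n/2+t$, where $t\ge0$ by symmetry, and put $s=u^2+1/2$. In $\hb_0(A,B)$, the degrees of the pairs of types $1$, $2$ and $0$ exceed $\frac12\binom{n-2}2$ by
\[
s-t^2,\qquad(t-1)^2-s,\qquad(t+1)^2-s,
\]
respectively. In $\hb_1(A,B)$ the signs are reversed. The first is a barrier for odd $t$, and the second for even $t$. It follows that $\delta^*(n,4,2)=\frac12\binom{n-2}2-2u-\frac12$. This value is attained by $\hb=\hb_0(A,B)$ with $t=u+1$, and there only by the pairs of type $1$.

For $\ell=2$, add to $\hb$ all sets $Q\cup\{x,y\}$, where $Q\subset A$ is a fixed pair, $x\in A\setminus Q$ and $y\in B$. For $\ell\in\{1,3\}$, fix $v\in A$ and a perfect matching $M$ of $A-v$, and add all sets $e\cup\{v,y\}$ with $e\in M$ and $y\in B$. In both cases the minimum $2$-degree increases.

A Hamilton cycle must have exactly one new edge in each of its perfect matchings, and these two edges share a block. For $\ell=2$ this block is $Q$, and parity forces all other blocks to have type $1$. For $\ell\in\{1,3\}$ it is $\{v\}$ or $e\cup\{v\}$. Parity then forces all other singleton blocks into $B$, and all other triples to have type at most $2$. In every case $|A|\le n/2+1$, a contradiction. \qed

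\subsection{The ``if'' part of Theorem \ref{thm-bal}, and the example}

Let $\he$ be admissible for $\hb$, and suppose that $\hb\cup\he$ has a Hamilton cycle. Each of its two perfect matchings contains an edge of $\he$. By admissibility, $k\equiv2\pmod4$ and $\hb=\hb_1(A,B)$, and the cycle has exactly two edges of $\he$, namely $e_1\subset A$ and $e_2\subset B$. Both blocks of $e_1$ have odd type, and both blocks of $e_2$ have even type. Along the rest of the cycle the parities alternate. So $e_1$ and $e_2$ are separated by an odd number of edges and lie in the same perfect matching, a contradiction.

Finally we prove \eqref{eq-example}. By Theorem \ref{thm-bal}, we need the largest minimum degree of a $4$-graph $\he$ on $3n/4+1$ vertices in which any two edges share one or three vertices. Taking all edges through a fixed triple gives minimum degree $1$.

Suppose that the minimum degree is at least $2$. Sharing at least three vertices is an equivalence relation on $\he$. Each class either lies in a $5$-set or consists of edges $K\cup\{x\}$ for a fixed triple $K$. In the second case, another edge through one such $x$ avoids $K$, and so contains all the vertices $x$. So the classes have bounded size, and there are many of them. By the sunflower lemma and the intersection condition, all edges contain a common vertex $v$.

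Different classes are then disjoint outside $v$. Each class must span exactly four further vertices, which have degree at most $3$. This requires $4\mid3n/4$, that is, $16\mid n$. In that case, taking all four edges through $v$ in each class gives minimum degree $3$. \qed

\begin{thebibliography}{99}
\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, J. Combin. Theory Ser. A 119 (2012), 1200--1215.
\bibitem{Fin} H. Finner, A generalization of H\"older's inequality and some probability inequalities, Ann. Probab. 20 (1992), 1893--1901.
\bibitem{FF} P. Frankl and Z. F\"uredi, Forbidding just one intersection, J. Combin. Theory Ser. A 39 (1985), 160--176.
\bibitem{FK} P. Frankl and G. O. H. Katona, If the intersection of any $r$ sets has a size $\ne r-1$, Studia Sci. Math. Hungar. 14 (1979), 47--49.
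\bibitem{Fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.
\bibitem{Fur} Z. F\"uredi, On finite set-systems whose every intersection is a kernel of a star, Discrete Math. 47 (1983), 129--132.
\bibitem{GM} F. Garbe and R. Mycroft, Hamilton cycles in hypergraphs below the Dirac threshold, J. Combin. Theory Ser. B 133 (2018), 153--210.
\bibitem{HHZ} H. H\`an, J. Han and Y. Zhao, Minimum degree thresholds for Hamilton $(k/2)$-cycles in $k$-uniform hypergraphs, J. Combin. Theory Ser. B 153 (2022), 105--148.
\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, arXiv:2608.21347.
\bibitem{HS} D. G. Harris and A. Srinivasan, A constructive algorithm for the LLL on permutations, arXiv:1612.02663.
\bibitem{Hax} P. E. Haxell, A note on vertex list colouring, Combin. Probab. Comput. 10 (2001), 345--347.
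\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, Random Structures Algorithms 8 (1996), 149--157.
\bibitem{LS} R. Lang and N. Sanhueza-Matamala, Minimum degree conditions for tight Hamilton cycles, arXiv:2005.05291; Loose Hamiltonicity, arXiv:2512.08837.
\bibitem{LM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, Graphs Combin. 31 (2015), 679--712.
\bibitem{LuS} L. Lu and L. Sz\'ekely, Using Lov\'asz Local Lemma in the space of random injections, Electron. J. Combin. 14 (2007), R63.
\bibitem{NW} Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528.
\bibitem{RRRSS} C. Reiher, V. R\"odl, A. Ruci\'nski, M. Schacht and E. Szemer\'edi, Minimum vertex degree condition for tight Hamiltonian cycles in 3-uniform hypergraphs, Proc. Lond. Math. Soc. 119 (2019), 409--439.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, An approximate Dirac-type theorem for $k$-uniform hypergraphs, Combinatorica 28 (2008), 229--260.
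\bibitem{Sun} L. Sun, Minimum $d$-degree thresholds for colour-biased Hamilton $\ell$-cycles in hypergraphs, arXiv:2612.12759.
\bibitem{TZ} A. Treglown and Y. Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs I, II, J. Combin. Theory Ser. A 119 (2012), 1500--1522, and 120 (2013), 1463--1482.
\bibitem{VT} N. Vlassis and P. S. Thomas, An exact distribution-free test for means of nonnegative random variables, arXiv:2607.08415.
\bibitem{W} J. Wang, A note on minimum degree condition for Hamilton $(a,b)$-cycles in hypergraphs, arXiv:2110.12424.
\bibitem{WY} J. Wang and J. You, Minimum degree thresholds for Hamilton $(\ell,k-\ell)$-cycles in $k$-uniform hypergraphs, arXiv:2302.04845.
\end{thebibliography}

\end{document}
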